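\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sq}{\leftrightsquigarrow}
\newcommand{\cl}{\overline}

\title[The hierarchy of $\alpha$-balanced Polish groups]{A short proof of the hierarchy theorem for $\alpha$-balanced Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allison and Panagiotopoulos proved that classification by $\alpha$-balanced Polish groups gets strictly stronger as the countable ordinal $\alpha$ grows. They showed that generically $\alpha$-unbalanced actions are generically ergodic against $\alpha$-balanced groups, and that the Bernoulli shift of $\Aut(\ZZ[\alpha])$ is such an action.

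We give short, self-contained proofs of both statements in full generality. For the first, one Baire category argument replaces the Scott--Hjorth analysis and the transfinite sequence of changes of topology. For the second, one greedy coloring of $\ZZ[\alpha]$ replaces the jump operators and the iterated fusion of paths.
\end{abstract}

\maketitle

\section{Introduction}

A Polish group is {\bf TSI} if its topology is given by a metric invariant under translation on both sides, and {\bf CLI} if its topology is given by a complete metric invariant under left translation. Each property restricts the orbit equivalence relations that the group can induce. Following the model of Hjorth's turbulence theory \cite{Hj}, dynamical obstructions were found for classification by CLI groups in \cite{LP} and for classification by TSI groups in \cite{AP21}.

In \cite{AP}, Allison and Panagiotopoulos filled the gap between the two classes with a hierarchy of length $\omega_1$. We write $V\subseteq_1 G$ when $V$ is an open subset of $G$ containing the identity.

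\begin{definition}[\cite{AP}]\label{D:rank}
For $V,U\subseteq_1G$, set $\rk(V,U)=0$ if $U\subseteq V$. Otherwise $\rk(V,U)$ is, recursively, the least ordinal $\beta$ for which some $W\subseteq_1G$ satisfies
\[\rk(V,gWg^{-1})<\beta\quad\text{for all }g\in U,\]
and it is $\infty$ if there is no such ordinal. Put $\rk(G):=\sup\{\rk(V,G)+1\colon V\subseteq_1G\}$. The group $G$ is {\bf $\alpha$-balanced} if $\rk(G)\le\alpha$.
\end{definition}

This rank has since been compared with ranks of orbit trees \cite{DW} and applied to permutation models \cite{YZ}. The central result of \cite{AP} is that its levels can be told apart by Borel reducibility. We know of no proof of this other than the original one, and our purpose is to give a simpler one. Part~\ref{PartI} contains the little that is needed about the groups, and Part~\ref{PartII} contains the main argument. No result of \cite{AP} or \cite{AP21} is assumed. The separate results of \cite{AP} on the descriptive complexity of the class of CLI groups are not treated here.

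\subsection{Part I: the groups} The rank characterizes CLI groups.

\begin{theorem}[{\cite[Theorem 1.2]{AP}}]\label{T:CLI}
A Polish group $G$ is CLI if and only if $\rk(G)<\infty$, if and only if $\rk(G)<\omega_1$. Every nonzero countable ordinal is the rank of a Polish group.
\end{theorem}

We prove the equivalences in Section~\ref{S:CLI}. For the last sentence only upper bounds have to be computed, since the lower bounds will follow from Part~\ref{PartII}.

\subsection{Part II: the dynamics} A {\bf Polish $G$-space} is a Polish space $X$ on which the Polish group $G$ acts continuously, and $E^G_X$ denotes its orbit equivalence relation. A map $f\colon X\to Y$ into a Polish $H$-space is a {\bf homomorphism} if it sends each orbit into an orbit. Given a class $\mathcal C$ of Polish groups, $E^G_X$ is {\bf generically ergodic against $\mathcal C$} if every Baire-measurable homomorphism into a Polish $H$-space with $H\in\mathcal C$ sends a comeager set into one orbit. It is {\bf classifiable by $\mathcal C$} if some Borel homomorphism into such a space sends distinct orbits into distinct orbits.

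\begin{definition}[\cite{AP}]\label{D:unbalanced}
For points $x,y$ of a Polish $G$-space $X$ and $V\subseteq_1G$, write:
\begin{enumerate}
\item $x\sq^0_Vy$ if $x\in\cl{Vy}$ and $y\in\cl{Vx}$;
\item $x\sq^\beta_Vy$, where $\beta>0$, if for each $W\subseteq_1G$ and each open $U\subseteq X$ containing $x$ or $y$ there are $g_1,g_2\in V$ such that $g_1x,g_2y\in U$ and $g_1x\sq^\gamma_Wg_2y$ for all $\gamma<\beta$.
\end{enumerate}
An {\bf $\alpha$-path} is a sequence $x_0,\dots,x_n$ with $x_i\sq^\beta_Gx_{i+1}$ for all $i<n$ and $\beta<\alpha$. For $\alpha>0$, the action is {\bf generically $\alpha$-unbalanced} if every comeager $C\subseteq X$ has a comeager subset $D$, any two points of which are joined by an $\alpha$-path in $C$.
\end{definition}

Let $\ZZ[\alpha]$ be the set of finitely supported maps $\alpha\to\ZZ$, where two maps are compared at the largest coordinate at which they differ. Let $G_\alpha$ be the automorphism group of this linear order, with the topology of pointwise convergence. Its {\bf Bernoulli shift} is the action on $X_\alpha:=\{0,1\}^{\ZZ[\alpha]}$ given by $(gx)(a)=x(g^{-1}a)$. In the next three statements, $0<\alpha<\omega_1$.

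\begin{theorem}[{\cite[Theorem 1.6]{AP}}]\label{T:obstruction}
The orbit equivalence relation of a generically $\alpha$-unbalanced Polish $G$-space is generically ergodic against $\alpha$-balanced Polish groups.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.8]{AP}}]\label{T:Bernoulli}
The Bernoulli shift $G_\alpha\curvearrowright X_\alpha$ is generically $\alpha$-unbalanced, and its orbits are meager.
\end{theorem}

\begin{corollary}[The hierarchy theorem, \cite{AP}]\label{C:hierarchy}
No generically $\alpha$-unbalanced action with meager orbits is classifiable by $\alpha$-balanced groups. In particular, $E^{G_\alpha}_{X_\alpha}$ is classifiable by $(\alpha+1)$-balanced groups but not by $\alpha$-balanced groups.
\end{corollary}

The proof of Theorem~\ref{T:obstruction} in \cite[Sections 8--11]{AP} works in the target space $Y$ of the homomorphism $f$. It first shows that generic values of $f$ agree at the first level of a transfinite back-and-forth hierarchy. It then climbs this hierarchy, changing the topology of $Y$ at each level, and finishes with Hjorth's Scott analysis and a generic bound on the Borel complexity of orbits. We avoid the hierarchy altogether. We factor $f$ through an $H$-space $Z$ whose topology comes from the \emph{domain} of $f$. The Baire category theorem can be applied in $Z$, and there the first level already implies orbit equivalence. The one induction that remains, Lemma~\ref{L:descent}, merges two inductions from \cite[Sections 8 and 11]{AP}.

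The proof of Theorem~\ref{T:Bernoulli} in \cite[Sections 12--14]{AP} introduces a jump of actions for each ordinal $\omega^\lambda$. It proves a fusion lemma for these jumps, separately for $\lambda=0$ and $\lambda>0$, the latter by means of a generic point in a Polish space of pairs of antichains. It then inducts on the number $m$ of terms in the Cantor normal form of $\alpha$, doubling the path each time. We keep two of its ideas: an extension property for subsets of $\ZZ[\alpha]$, and the use of natural sums to keep such subsets apart. The change is that we use $m+1$ colors at once, let them overlap, and ask only that no point receive them all. One construction then covers every $\alpha$, and the paths have length $2m+2$ instead of $2^{m+1}$.

\subsection{Definitions and notation} We write $\forall^*g$ for ``for comeagerly many $g$''. If $G$ is a permutation group, $G_A$ is the pointwise stabilizer of the finite set $A$. We use two formal properties of Definitions~\ref{D:rank} and~\ref{D:unbalanced}:
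\begin{enumerate}
\item[(F1)] $\rk(V,U)$ does not increase if $V$ grows or $U$ shrinks, and $\rk(gVg^{-1},gUg^{-1})=\rk(V,U)$;
\item[(F2)] if $x\sq^\beta_Vy$ and $gVg^{-1}\subseteq V'$, then $gx\sq^\beta_{V'}gy$.
\end{enumerate}
For monotonicity, keep the same witnesses. For equivariance, note that conjugation by $g$ together with $x\mapsto gx$ is an automorphism of the topological action.

We use three textbook facts about Polish spaces \cite[8.38, 8.41, 21.6]{Ke}. A Baire-measurable map is continuous on a dense $G_\delta$ set. Comeagerly many sections of a comeager subset of a product are comeager (Kuratowski--Ulam). Analytic sets have the Baire property.

\part{The groups}\label{PartI}

\section{The rank of a CLI group}\label{S:CLI}

In this section we prove the equivalences in Theorem~\ref{T:CLI}; they are not needed for Part~\ref{PartII}. Recall that a Polish group has a compatible left-invariant metric $d$, and that for any such $d$ the metric $d(g,h)+d(g^{-1},h^{-1})$ is complete \cite[Sections 1.1, 1.2]{BK}.

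\begin{proposition}
If $G$ is CLI, then $\rk(G)<\omega_1$.
\end{proposition}
\begin{proof}
By (F1) and first countability, it suffices to show that $\rk(V,G)<\omega_1$ for a fixed $V\subseteq_1G$. Call $U\subseteq_1G$ \emph{bad} if $\rk(V,U)$ is not a countable ordinal.

If $U$ is bad and $W\subseteq_1G$, then $uWu^{-1}$ is bad for some $u\in U$. Indeed, take a symmetric $W'\subseteq_1G$ with $(W')^3\subseteq W$ and a countable dense $Q\subseteq U$. Each $u\in U$ lies in $rW'$ for some $r\in Q$, and then $uW'u^{-1}\subseteq rWr^{-1}$. So $\rk(V,U)\le\sup_{r\in Q}(\rk(V,rWr^{-1})+1)$, and some $rWr^{-1}$ is bad.

Let $W_0=G$, and for $n\ge1$ let $W_n$ be the open $2^{-n}$-ball around $1$ in a complete left-invariant metric. Suppose that $G$ is bad, and put $g_0=1$. Applying the previous paragraph to $U=g_nW_ng_n^{-1}$ and $W=g_nW_{n+1}g_n^{-1}$, we recursively find $g_{n+1}\in g_nW_n$ with $g_{n+1}W_{n+1}g_{n+1}^{-1}$ bad. The sequence $(g_n)$ is Cauchy, so it converges. Hence $g_nW_ng_n^{-1}\subseteq V$ for large $n$, a contradiction.
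\end{proof}

For the converse we follow \cite[Section 4]{AP}.

\begin{proposition}
If $\rk(G)<\infty$, then $G$ is CLI.
\end{proposition}
\begin{proof}
Let $(g_n)$ be $d$-Cauchy; we must show that $(g_n^{-1})$ is $d$-Cauchy too. Fix $V\subseteq_1G$. Consider the pairs $(U,l)$ with $U\subseteq_1G$ and $g_ng_l^{-1}\in U$ for all $n\ge l$, such as $(G,0)$, and choose one that minimizes $\rk(V,U)$. Suppose this rank is positive, with witness $W$. Take $k\ge l$ with $g_k^{-1}g_n\in g_l^{-1}Wg_l$ for all $n\ge k$, and put $u=g_kg_l^{-1}\in U$. Then $g_ng_k^{-1}\in uWu^{-1}$ for all $n\ge k$, against minimality. So $U\subseteq V$, and $g_ng_{n'}^{-1}\in VV^{-1}$ for all $n,n'\ge l$.
\end{proof}

\section{Automorphism groups of the orders $\ZZ[\alpha]$}\label{S:orders}

Fix $0<\alpha<\omega_1$ and put $L:=\ZZ[\alpha]$. For $a\in L$ and $\beta\le\alpha$, the {\bf ball of height $\beta$} around $a$ is
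\[[a]_\beta:=\{b\in L\colon b(\xi)=a(\xi)\text{ whenever }\beta\le\xi<\alpha\}.\]
Balls are convex, and any two are nested or disjoint. Balls of height $1$ are copies of $\ZZ$, which we call {\bf lines}. For $\beta<\alpha$, we call $[a]_{\beta+1}$ the {\bf parent} of $[a]_\beta$. Its {\bf children} are indexed by coordinate $\beta$, so they are ordered like $\ZZ$.

Two points lie in the same ball of height $\beta+1$ exactly when only finitely many balls of height $\beta$ lie between them. Also $[a]_\beta=\bigcup_{\gamma<\beta}[a]_{\gamma+1}$ for $\beta>0$, since supports are finite. By induction, $g[a]_\beta=[ga]_\beta$ for all $g\in G_\alpha$. For a ball $B$ of height $\beta+1$ we thus have:
\begin{enumerate}
\item[(B1)] an automorphism that fixes a point of $B$ maps every child of $B$ to itself;
\item[(B2)] adding a fixed integer to coordinate $\beta$ of the points of $B$, and moving nothing else, defines an automorphism, called a {\bf shift} of $B$.
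\end{enumerate}

The upper bound for $G_\alpha$ below also appears in \cite[Section 5]{AP}.

\begin{lemma}\label{L:upper}
We have $\rk(G_\alpha)\le\alpha+1$. If $\alpha$ is a limit ordinal, then the stabilizer $G^0_\alpha$ of the zero map has rank at most $\alpha$.
\end{lemma}
\begin{proof}
Let $G$ be either group and let $A\subseteq L$ be finite. We show by induction on $\beta\le\alpha$ that if $U\subseteq_1G$ and $Ua\subseteq[a]_\beta$ for all $a\in A$, then $\rk(G_A,U)\le\beta$. This is clear for $\beta=0$. If $\beta>0$ and $g\in U$, choose $\gamma<\beta$ with $ga\in[a]_{\gamma+1}$ for all $a\in A$. By (B1), the group $gG_Ag^{-1}=G_{gA}$ preserves each $[a]_\gamma$, so $\rk(G_A,gG_Ag^{-1})\le\gamma$. Thus $W=G_A$ is a witness.

Now take $U=G$. We can always use $\beta=\alpha$. If $G=G_\alpha^0$, we can use any $\beta<\alpha$ with $A\subseteq[0]_\beta$.
\end{proof}

\part{The dynamics}\label{PartII}

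Sections~\ref{S:induced}--\ref{S:proof} prove Theorem~\ref{T:obstruction}. In these three sections, $X$ is a nonempty Polish $G$-space, $Y$ is a Polish $H$-space, and $f\colon X\to Y$ is a Baire-measurable homomorphism. Sections~\ref{S:Bernoulli} and~\ref{S:coloring} prove Theorem~\ref{T:Bernoulli} and do not depend on them.

\section{The $H$-space induced by a homomorphism}\label{S:induced}

We start with a version of Hjorth's orbit continuity lemma \cite[Lemma 3.17]{Hj}. The proof is the classical argument that Baire-measurable group homomorphisms are continuous; compare \cite{Ra} for groupoids.

\begin{lemma}\label{L:continuity}
There is a comeager $C\subseteq X$ such that:
\begin{enumerate}
\item the restriction of $f$ to $C$ is continuous;
\item if $x\in C$, then $\forall^*g\ (gx\in C)$;
\item if $P\subseteq H$ is open, $x,gx\in C$ and $f(gx)\in Pf(x)$, then $f(g'x')\in Pf(x')$ for all $(g',x')$ sufficiently close to $(g,x)$ with $x',g'x'\in C$.
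\end{enumerate}
\end{lemma}
\begin{proof}
Let $X'$ be a dense $G_\delta$ set on which $f$ is continuous. For open $P\subseteq H$, the set
\[R(P):=\{(g,x)\in G\times X\colon x,gx\in X'\text{ and }f(gx)\in Pf(x)\}\]
is analytic, so it has the Baire property. The set $R(H)$ is comeager, since $f$ is a homomorphism and the action map is continuous and open. Hence there is a comeager $M\subseteq R(H)$ such that $R(P)\cap M$ is open in $M$ for every $P$ in a countable basis, and therefore for every open $P$. Put
\[C':=\{x\colon\forall^*g\ (g,x)\in M\},\qquad C:=\{x\in C'\colon\forall^*g\ gx\in C'\}.\]
Both sets are comeager by Kuratowski--Ulam. We have (1) because $C\subseteq X'$, and (2) because the condition $\forall^*g\ gx\in C'$ depends only on the orbit of $x$.

For (3), write $f(gx)=hf(x)$ with $h\in P$, and let $(g_n,x_n)\to(g,x)$ with $x_n,g_nx_n\in C$. For a generic $k\in G$, the countably many pairs
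\[(k,x),\quad(kg^{-1},gx),\quad(k,x_n),\quad(kg_n^{-1},g_nx_n)\]
all lie in $M$. Write $f(kx)=sf(x)=sh^{-1}f(gx)$ with $s\in H$, and choose open sets $S\ni s$ and $T\ni sh^{-1}$ with $T^{-1}S\subseteq P$. The first two pairs lie in $R(S)$ and $R(T)$ respectively, hence so do the last two for large $n$. Then $f(kx_n)\in Sf(x_n)\cap Tf(g_nx_n)$, which gives $f(g_nx_n)\in Pf(x_n)$.
\end{proof}

Fix such a set $C$. The next construction is modeled on the Mackey range of a cocycle \cite{Ma}. For $(h,x)\in H\times C$ put
\[q(h,x):=(Gx,\,hf(x))\in(X/G)\times Y,\]
and let $Z$ be the image of $q$, with the \emph{quotient topology} from $H\times C$. We will not need $Z$ to be Hausdorff. The group $H$ acts on the second coordinate of $Z$. It acts by homeomorphisms, since $h'q(h,x)=q(h'h,x)$. Define
\[j\colon C\to Z,\quad j(x):=q(1,x),\qquad\text{and}\qquad\varphi\colon Z\to Y,\quad\varphi(Gx,y):=y.\]
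The map $j$ is continuous. The map $\varphi$ is equivariant, and it is continuous because $\varphi\circ q$ is. We have $\varphi\circ j=f$ on $C$. Finally, if $x,gx\in C$, then
\begin{equation}\label{E:j}
j(gx)=hj(x)\iff f(gx)=hf(x).
\end{equation}
In particular, $j(gx)$ and $j(x)$ lie in the same $H$-orbit.

\begin{lemma}\label{L:open}
The map $q\colon H\times C\to Z$ is open.
\end{lemma}
\begin{proof}
Let $O$ be open in $H$ and $U$ be open in $C$. We show that $q^{-1}(q(O\times U))$ is open. Let $(h,x)$ belong to it, so that $hf(x)=sf(gx)$ for some $s\in O$ and $g\in G$ with $gx\in U$. Choose open sets $O'\ni h$ and $P\ni s^{-1}h$ with $O'P^{-1}\subseteq O$. By Lemma~\ref{L:continuity}(3), there are open neighborhoods $V$ of $g$ and $U'$ of $x$ in $C$ such that
\[g'\in V,\ x'\in U',\ g'x'\in C\quad\implies\quad g'x'\in U\text{ and }f(g'x')\in Pf(x').\]
Let $(h',x')\in O'\times U'$. By Lemma~\ref{L:continuity}(2), some $g'\in V$ has $g'x'\in C$. Writing $f(g'x')=tf(x')$ with $t\in P$, we get $q(h',x')=q(h't^{-1},g'x')\in q(O\times U)$.
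\end{proof}

\section{A criterion for generic ergodicity}\label{S:criterion}

The following criterion takes the place of \cite[Sections 9 and 10]{AP}. Its proof is the argument familiar from Effros's theorem \cite{Ef,vM} and from Rosendal's criterion for a comeager orbit (see \cite[Section 3]{BMT}), carried out in $Z$.

\begin{proposition}\label{P:criterion}
Let $D\subseteq C$ be comeager. Suppose that $\cl{Nj(x)}$ meets $Hj(y)$ for all $x,y\in D$ and all $N\subseteq_1H$. Then $f(D)$ lies in a single orbit.
\end{proposition}
\begin{proof}
We first apply the Baire category theorem.

\begin{claim}
If $z\in j(D)$ and $S\subseteq H$ is open, then $\cl{Sz}$ is a neighborhood of each point of $Sz$.
\end{claim}
\begin{proof}[Proof of Claim]
Given $s\in S$, choose a symmetric $N\subseteq_1H$ with $sN^4\subseteq S$. Let $Q\subseteq H$ be countable and dense. For every $z'\in q(H\times D)$ there is $h\in H$ with $hz'\in\cl{Nz}$. Then $Nhz'\subseteq\cl{N^2z}$, so $rz'\in\cl{N^2z}$ for some $r\in Q$. Thus the closed sets $q^{-1}(r^{-1}\cl{N^2z})$, for $r\in Q$, cover $H\times D$, which is nonmeager in $H\times C$. One of them has nonempty interior, and by Lemma~\ref{L:open} so does $\cl{N^2z}$. This interior contains $uz$ for some $u\in N^2$. Hence $su^{-1}\cl{N^2z}$ is a neighborhood of $sz$, and it is contained in $\cl{Sz}$.
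\end{proof}

Fix $x,y\in D$. By the claim, for open $S,T\subseteq H$ we have
\[Sj(x)\cap\cl{Tj(y)}\neq\emptyset\iff\cl{Sj(x)}\cap Tj(y)\ne\emptyset.\]
Call $(S,T)$ \emph{linked} if these conditions hold. By hypothesis, $(H,H)$ is linked. The left side shows that a linked pair stays linked when $S$ is replaced by any open neighborhood of a suitable point of $S$. The right side shows the same for $T$. So there are linked pairs $(S_n,T_n)$ with $\cl{S_{n+1}}\subseteq S_n$ and $\cl{T_{n+1}}\subseteq T_n$, whose diameters in a complete metric on $H$ tend to $0$. Let $s\in\bigcap_nS_n$ and $t\in\bigcap_nT_n$.

Applying $\varphi$, we see that $S_nf(x)$ meets $\cl{T_nf(y)}$ for every $n$. The action on $Y$ is continuous, so these sets shrink to $sf(x)$ and $tf(y)$ respectively. Hence $sf(x)=tf(y)$.
\end{proof}

\section{The proof of Theorem \ref{T:obstruction}}\label{S:proof}

It remains to verify the criterion. Let $U\subseteq X$ be open, $V\subseteq_1G$ and $W\subseteq_1H$. Adapting a term from \cite{AP}, we say that $(U,V)$ {\bf captures} $W$ if
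\[j(gx)\in(W\cap W^{-1})j(x)\quad\text{whenever }x\in U\cap C,\ g\in V\text{ and }gx\in C.\]
By \eqref{E:j}, $(X,G)$ captures $H$. By \eqref{E:j} and Lemma~\ref{L:continuity}(3) with $g=1$, for each $x\in C$ and $W\subseteq_1H$, some pair $(U,V)$ with $x\in U$ captures $W$.

\begin{lemma}\label{L:descent}
Let $N,W\subseteq_1H$ with $\beta:=\rk(N,W)<\omega_1$, and let $(U,V)$ capture $W$. If $x\in U\cap C$, $y\in C$ and $x\sq^\beta_Vy$, then $\cl{Nj(x)}$ meets $Hj(y)$.
\end{lemma}
\begin{proof}
We induct on $\beta$. If $\beta=0$, then $W\subseteq N$ and $y\in\cl{Vx}$. By Lemma~\ref{L:continuity}(2), $y$ is a limit of points of $Vx\cap C$. The continuous map $j$ sends these points into $Nj(x)$, so $j(y)\in\cl{Nj(x)}$.

Let $\beta>0$. Choose $W'\subseteq_1H$ with $\rk(N,kW'k^{-1})<\beta$ for all $k\in W$. Choose $(U',V')$ capturing $W'$ with $x\in U'$, and a symmetric $V_0\subseteq_1G$ with $V_0^3\subseteq V'$. There are $g_1,g_2\in V$ with $g_1x\in U'$ and $g_1x\sq^\gamma_{V_0}g_2y$ for all $\gamma<\beta$. For a generic $v\in V_0$ close enough to $1$ we have
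\[vg_1\in V,\qquad x':=vg_1x\in U'\cap C,\qquad y':=vg_2y\in C.\]
By (F2), $x'\sq^\gamma_{V'}y'$ for all $\gamma<\beta$. Since $(U,V)$ captures $W$, we have $j(x)=kj(x')$ for some $k\in W$. By (F1), $\rk(k^{-1}Nk,W')<\beta$. The inductive hypothesis now says that
\[\cl{k^{-1}Nk\,j(x')}=k^{-1}\cl{Nj(x)}\]
meets $Hj(y')=Hj(y)$. Hence so does $\cl{Nj(x)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:obstruction}]
Assume that $X$ is generically $\alpha$-unbalanced and that $\rk(H)\le\alpha$. Take $D\subseteq C$ as in Definition~\ref{D:unbalanced}. Let $x,y\in D$ and $N\subseteq_1H$. Choose an $\alpha$-path $x_0,\dots,x_n$ in $C$ from $x$ to $y$, and then $N_0\subseteq_1H$ with $N_0^n\subseteq N$.

Put $z_0:=j(x)$. Given $z_i=hj(x_i)$ with $i<n$, apply Lemma~\ref{L:descent} to $x_i$, $x_{i+1}$ and the neighborhood $h^{-1}N_0h$, with $(U,V,W)=(X,G,H)$. This is possible because $\rk(h^{-1}N_0h,H)<\alpha$. After translating by $h$, we obtain a point $z_{i+1}\in\cl{N_0z_i}\cap Hj(x_{i+1})$. Inductively $z_i\in\cl{N_0^iz_0}$, so $z_n\in\cl{Nj(x)}\cap Hj(y)$. By Proposition~\ref{P:criterion}, $f(D)$ lies in one orbit.
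\end{proof}

\section{Generically $\alpha$-unbalanced Bernoulli shifts}\label{S:Bernoulli}

Fix $0<\alpha<\omega_1$, with Cantor normal form
\begin{equation}\label{E:CNF}
\alpha=\omega^{\lambda_1}+\dots+\omega^{\lambda_m},\qquad\lambda_1\ge\dots\ge\lambda_m,
\end{equation}
and write $L:=\ZZ[\alpha]$, $G:=G_\alpha$ and $X:=X_\alpha$. We will turn one generic point of $X$ into another in $m+1$ steps, each of which leaves a large set of coordinates unchanged.

\subsection{The coloring lemma} The notion of largeness is adapted from property $(\star_\alpha)$ of \cite[Section 14]{AP}.

\begin{definition}
A set $P\subseteq L$ is {\bf large} if there is a nonincreasing sequence $(P^\beta)_{1\le\beta\le\alpha}$ of unions of lines, with $P^1=P$, such that:
\begin{enumerate}
\item[$(\star)$] if $1\le\beta<\alpha$, and $F\subseteq P^{\beta+1}$ and $A\subseteq L$ are finite (possibly empty), then $gA\subseteq P^\beta$ for some $g\in G_F$.
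\end{enumerate}
\end{definition}

\begin{lemma}\label{L:coloring}
There are large sets $P_0,\dots,P_m$ with empty intersection.
\end{lemma}

We prove this in Section~\ref{S:coloring}.

\subsection{Proof of Theorem \ref{T:Bernoulli} from Lemma \ref{L:coloring}} Call $x\in X$ {\bf rich} if every finite binary word occurs in the restriction of $x$ to every line. The rich points form a comeager set.

\begin{lemma}\label{L:edge}
If $x,y$ are rich and agree on a large set $P$, then $x\sq^\beta_Gy$ for all $\beta<\alpha$.
\end{lemma}
\begin{proof}
Let $F,A\subseteq L$ be finite and $g\in G_F$. By (B1), $g$ is the identity on each line that meets $F$. It permutes the other lines, and each of those can be shifted within $G_F$. Since $x$ is rich, we get:
\begin{enumerate}
\item[$(\dagger)$] if $z\in X$ agrees with $x$ on the lines that meet $F$, then by composing $g$ with shifts of other lines we can arrange that $x(ga)=z(a)$ for all $a\in A$.
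\end{enumerate}
We show by induction on $\beta<\alpha$ that $x\sq^\beta_{G_F}y$ for every finite $F\subseteq P^{\beta+1}$. The lemma is the case $F=\emptyset$.

Let $\beta=0$. The lines that meet $F$ lie in $P$, so $(\dagger)$ applies with $z=y$, $g=1$ and any $A$. This gives $y\in\cl{G_Fx}$, and symmetrically $x\in\cl{G_Fy}$.

Let $\beta>0$, let $W\subseteq_1G$, and let $U$ be an open set containing one of the two points, say $x$. Choose a finite $A$ such that $G_A\subseteq W$ and $U$ contains every point that agrees with $x$ on $A$. By $(\star)$ there is $g\in G_F$ with $gA\subseteq P^\beta$. Shifts of lines preserve $P^\beta$, so by $(\dagger)$ we may assume that $x(ga)=x(a)$ for all $a\in A$. As $x$ and $y$ agree on $gA$, both $g^{-1}x$ and $g^{-1}y$ lie in $U$. For $\gamma<\beta$ we have $gA\subseteq P^{\gamma+1}$, so $x\sq^\gamma_{G_{gA}}y$ by induction. By (F2), $g^{-1}x\sq^\gamma_Wg^{-1}y$, as required.
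\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Bernoulli}]
Take $P_0,\dots,P_m$ from Lemma~\ref{L:coloring}, and for each $a\in L$ choose $i(a)\le m$ with $a\notin P_{i(a)}$. For $k\le m+1$ define $\pi_k\colon X\times X\to X$ by
\[\pi_k(x,y)(a):=\begin{cases}y(a)&\text{if }i(a)<k,\\x(a)&\text{otherwise.}\end{cases}\]
Then $\pi_0(x,y)=x$ and $\pi_{m+1}(x,y)=y$, and $\pi_k(x,y)$ agrees with $\pi_{k+1}(x,y)$ on $P_k$.

Let $C\subseteq X$ be comeager; we may assume that its points are rich. Each $\pi_k$ is a projection onto a set of coordinates, hence continuous and open. So $\bigcap_k\pi_k^{-1}(C)$ is comeager. By Kuratowski--Ulam, for some $y$ the set
\[D:=\{x\colon\pi_k(x,y)\in C\text{ for all }k\le m+1\}\subseteq C\]
is comeager. By Lemma~\ref{L:edge}, each $x\in D$ is joined to $y$ by the $\alpha$-path $(\pi_k(x,y))_{k\le m+1}$ in $C$, and the reversed sequence is an $\alpha$-path too. So any two points of $D$ are joined through $y$.

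Finally, fix $x\in X$ and a line $\ell$. The restriction of any $gx$ to $\ell$ is a translate of the restriction of $x$ to some line. This leaves countably many possibilities, each of which defines a nowhere dense subset of $X$. So $Gx$ is meager.
\end{proof}

\section{Proof of Lemma \ref{L:coloring}}\label{S:coloring}

We need a special case of Neumann's separation lemma \cite[Lemma 2.3]{Ne}, which is easy to see directly.

\begin{lemma}\label{L:avoid}
Let $F,A\subseteq L$ be finite, and let $\mathcal B$ be a finite family of balls of height less than $\alpha$ whose parents are disjoint from $F$. Then $gA\cap\bigcup\mathcal B=\emptyset$ for some $g\in G_F$.
\end{lemma}
\begin{proof}
Let $B_1,\dots,B_r$ be the maximal ones among these parents. They are pairwise disjoint, and each member of $\mathcal B$ lies inside a single child of some $B_k$. Shift each $B_k$ so far that the finitely many points of $A\cap B_k$ land in children that contain no member of $\mathcal B$.
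\end{proof}

The natural sum $\oplus$ adds two ordinals by adding the coefficients of their Cantor normal forms. It is commutative and strictly increasing in each argument, and the ordinals below any $\omega^\lambda$ are closed under it. Now \eqref{E:CNF} cuts $[0,\alpha)$ into $m$ intervals of the form $[\nu,\nu+\omega^\lambda)$, which we call {\bf blocks}. For $\beta=\nu+\beta'$ and $\gamma=\nu+\gamma'$ in such a block, put
\[\beta*\gamma:=\nu+(\beta'\oplus\gamma').\]
Then $\beta*\gamma$ lies in the same block, is at least $\max\{\beta,\gamma\}$, and is strictly increasing in each argument.

\begin{proof}[Proof of Lemma \ref{L:coloring}]
In $\omega$ stages we give colors from $\{0,\dots,m\}$ to some balls with heights in $[1,\alpha)$, finitely many at each stage. Coloring a ball does not color its sub-balls. At any moment, $P_i^\beta$ denotes the union of the balls of color $i$ and height at least $\beta$. We obey one rule:
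\begin{enumerate}
\item[(R)] if $[b]_\beta$ and $[c]_\gamma$ are given different colors and $\beta,\gamma$ lie in the same block, then $[b]_{\beta*\gamma}\ne[c]_{\beta*\gamma}$.
\end{enumerate}
Two balls as in (R) are in particular disjoint. As there are only $m$ blocks, no point can lie in balls of all $m+1$ colors. So the final sets $P_i:=P_i^1$ will have empty intersection, and we only have to secure $(\star)$ for each color.

List all quadruples $(i,\beta,F,A)$ with $i\le m$, $1\le\beta<\alpha$ and $F,A\subseteq L$ finite, each infinitely often. At a stage devoted to $(i,\beta,F,A)$, do nothing unless $F\subseteq P_i^{\beta+1}$ already holds. If it does, call $[c]_{\beta*\gamma}$ \emph{forbidden} whenever $[c]_\gamma$ has a color other than $i$ and $\gamma$ lies in the block of $\beta$. By Lemma~\ref{L:avoid}, there is $g\in G_F$ such that $gA$ misses every forbidden ball whose parent is disjoint from $F$. For each $b\in gA$ that lies in no forbidden ball, give $[b]_\beta$ the color $i$. This respects (R).

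\begin{claim}
After this stage, $gA\subseteq P_i^\beta$.
\end{claim}
\begin{proof}[Proof of Claim]
We need only consider a point $b\in gA$ in a forbidden ball $[c]_{\beta*\gamma}$. By the choice of $g$, the parent $[c]_{(\beta*\gamma)+1}$ contains some $e\in F$. Since $F\subseteq P_i^{\beta+1}$, the ball $[e]_\delta$ has color $i$ for some $\delta>\beta$. If $\delta$ were in the block of $\beta$, then $\delta*\gamma\ge(\beta*\gamma)+1$ would give $[e]_{\delta*\gamma}=[c]_{\delta*\gamma}$, against (R). So $\delta$ lies in a later block, and $\delta\ge(\beta*\gamma)+1$. Hence $b\in[e]_\delta\subseteq P_i^\beta$.
\end{proof}

A finite subset of the final $P_i^{\beta+1}$ is contained in $P_i^{\beta+1}$ from some stage on. Every quadruple is listed infinitely often, so the claim gives $(\star)$.
\end{proof}

\section{The hierarchy theorem}

\begin{proof}[Proof of Corollary \ref{C:hierarchy}]
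By Theorem~\ref{T:obstruction}, a Borel homomorphism from a generically $\alpha$-unbalanced action to an action of an $\alpha$-balanced group sends a comeager set into one orbit. If the orbits of the first action are meager, this set meets more than one of them, so the homomorphism is not a classification. The second assertion follows from Theorem~\ref{T:Bernoulli} and Lemma~\ref{L:upper}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:CLI}]
The trivial group has rank $1$, and $\rk(G_\alpha)=\alpha+1$ for $0<\alpha<\omega_1$ by Lemma~\ref{L:upper} and Corollary~\ref{C:hierarchy}. Let $\alpha$ be a countable limit ordinal and $0<\beta<\alpha$. Restriction to $[0]_\beta\cong\ZZ[\beta]$ is a continuous homomorphism from $G^0_\alpha$ onto $G_\beta$. So $G_\alpha^0$ acts on $X_\beta$ with the same orbits as $G_\beta$, and is therefore not $\beta$-balanced. With Lemma~\ref{L:upper}, this gives $\rk(G_\alpha^0)=\alpha$.
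\end{proof}

\begin{remark}
Here, as in \cite{AP}, the Bernoulli shifts are actions of groups of successor rank. There is no non-archimedean analogue at a countable limit rank $\lambda$. Indeed, if $H$ has a basis of open subgroups at $1$, then in the proof of Theorem~\ref{T:obstruction} we may take $N_0=N$ to be a subgroup, and we only need a $(\rk(N,H)+1)$-path. Intersecting countably many sets $D$, we see that an action which is generically $\beta$-unbalanced for all $0<\beta<\lambda$ is generically ergodic against all such $H$ of rank $\lambda$. So if its orbits are meager, it is not an action of such a group.
\end{remark}

\end{document}
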